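# A short proof of the Baxendale–Mayberry spectral theorem for stochastic integrate-and-fire oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baxendale and Mayberry found the small-noise limit of the spectrum of the firing-phase operator of an integrate-and-fire oscillator, in the sense of pseudo-eigenvalues. We give a short, self-contained proof of their theorem, including its discontinuous case and the first-passage estimate on which it rests. The first-passage estimate follows from the strong Markov property and one use of Cauchy–Schwarz. For the spectrum, one conjugation makes the whole operator converge in norm. The result therefore holds for the true eigenvalues, with multiplicities.

## 1. Results

### First passage

Let $\gamma\ge0$ and $I,g\in C^2(\mathbb R)$. Consider
$$dX_t=(-\gamma X_t+I(t))\,dt+\varepsilon\,dW_t,\qquad X_{t_0}=x_0<g(t_0),$$
and let $\tau=\inf\{t\ge t_0:X_t=g(t)\}$. Let $\xi$ be the solution for $\varepsilon=0$, let $f$ be its hitting time, and put $m=\xi'(f)-g'(f)$. Let $\mathcal G$ be the set of $(t_0,x_0)$ for which $f<\infty$ and $m>0$. On $\mathcal G$ define
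$$\nu(t)=\Big(\int_{t_0}^te^{-2\gamma(t-s)}ds\Big)^{1/2},\qquad \sigma=\nu(f)/m .$$

By the implicit function theorem, the transversal zero $f$ of $g-\xi$ moves in a $C^2$ way with $(t_0,x_0)$. It remains the first zero, because $g-\xi$ has a positive minimum on each interval $[t_0,f-\delta]$. Thus $\mathcal G$ is open, $f\in C^2(\mathcal G)$ and $\sigma\in C^1(\mathcal G)$.

Write $Z$ for a standard normal variable, $\varphi_s$ for the density of $sZ$, $\varphi=\varphi_1$, and $\Psi(z)=\mathbb P(Z>z)$.

**Theorem A** ([1, Theorem 1]). *The time $\tau$ has a continuous density $p^\varepsilon$. For each compact $G\subset\mathcal G$ there are $C,\delta,\sigma_1>0$ such that*
$$|\varepsilon p^\varepsilon(f+u)-\varphi_\sigma(u/\varepsilon)|\le C\varepsilon\, e^{-u^2/(2\varepsilon^2\sigma_1^2)}$$
*for all $(t_0,x_0)\in G$, $|u|\le\delta$ and $\varepsilon>0$.*

### The spectrum

Now let $I$, $g$ and a $C^2$ reset function $h<g$ have period 1. "Starting at $x$" means $(t_0,x_0)=(x,h(x))$, and we write $\xi_x$, $f(x)$, $m(x)$, $\sigma(x)$, $\mathbb E_x$ accordingly. Since $f(x+1)=f(x)+1$, the map $f$ induces a map $\tilde f$ of $\mathbb S=\mathbb R/\mathbb Z$. The firing-phase operator
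$$T^\varepsilon\psi(x)=\mathbb E_x[\psi(\tau);\,\tau<\infty]$$
acts on $B(\mathbb S)$, the bounded complex Borel functions of period 1 with the supremum norm.

To allow for tangencies, let
$$F(x)=\{t\ge x:\ \xi_x\le g\text{ on }[x,t],\ \ \xi_x(t)=g(t)\}.$$
If $m(x)>0$, then $F(x)=\{f(x)\}$. We assume the following.

- **(H1)** Every $\xi_x$ is strictly above $g$ at some time.
- **(H2)** There are finitely many periodic orbits of $\tilde f$, with lift $P\subset\mathbb R$, such that $m>0$ on $P$. The multiplier $c=(f^\kappa)'$ of each orbit, where $\kappa$ is its period, satisfies $|c|\ne1$. Write $P=P_s\cup P_u$ according as $|c|<1$ or $|c|>1$.
- **(H3)** If $x_0\notin P_u$ and $x_{n+1}\in F(x_n)$ for all $n$, then $\operatorname{dist}(x_n,P_s)\to0$.

Let $\Lambda(c)$ be the set of nonzero numbers among
$$c^n\quad(\text{if }|c|<1),\qquad\qquad |c|^{-1}c^{-n}\quad(\text{if }|c|>1),\qquad n\ge0,$$
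with $0^0=1$. Let $\Lambda$ be the multiset to which each orbit contributes all $\kappa$-th roots of all elements of its $\Lambda(c)$.

**Theorem B.** *Assume (H1)–(H3). For every $r>0$ there is $C$ such that, for all small $\varepsilon$:*

1. *Every point of the spectrum of $T^\varepsilon$ with modulus at least $r$ is within $C\varepsilon$ of $\Lambda$.*
2. *If $\lambda\in\Lambda$ and $|\lambda|>r$, the number of eigenvalues of $T^\varepsilon$ within $C\varepsilon$ of $\lambda$, counted with algebraic multiplicity, equals the multiplicity of $\lambda$ in $\Lambda$.*

### Theorem B contains the spectral theorems of [1]

Theorems 2 and 3 of [1] assert that $T^\varepsilon=T^\varepsilon_{lp}+T^\varepsilon_{up}$, where $\|T^\varepsilon_{lp}\|<r$ and the eigenvalues of $T^\varepsilon_{up}$ of modulus greater than $r$ are within $O(\varepsilon)$ of $\Lambda$. Part 1 gives this with $T^\varepsilon_{lp}=0$, once we check the hypotheses.

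Both theorems assume that $\int_0^1I>0$ if $\gamma=0$, and that the attracting periodic solution of the noiseless equation exceeds $g$ somewhere if $\gamma>0$. This implies (H1).

**Theorem 2 of [1]** assumes $I-\gamma g-g'>0$, so $m>0$ and $F=\{f\}$ everywhere. It also assumes fixed points $\theta_s,\theta_u$ with $|f'(\theta_s)|<1<|f'(\theta_u)|$, where $\theta_s$ attracts $\mathbb S\setminus\{\theta_u\}$. These are (H2) and (H3).

**Theorem 3 of [1]** assumes, in its conditions (B′) and (C′), that $m>0$ off a finite set $D\subset\mathbb S$ and that $F=\{f,f^*\}$ on $D$, where $f^*$ is the first crossing time. It assumes a periodic orbit outside $D$, with $|c|<1$, that attracts every $\tilde f$-orbit. Finally, with $E=F(D)$ mod 1, it assumes for some $\ell$ that $\tilde f^{-\ell}(D)=\emptyset$ and that $\tilde f^i(E)\cap D=\emptyset$ for $0\le i<\ell$.

These last two conditions give $\tilde f^i(E)\cap D=\emptyset$ for all $i\ge0$. So a sequence with $x_{n+1}\in F(x_n)$ meets $D$ at most once and is eventually an $f$-orbit. Hence (H2) and (H3) hold with $P_u=\emptyset$.

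### Previous work and what is new

The only earlier proof I know is that of [1], which relies on two other papers. Its first-passage estimate starts from Durbin's formula [3] and estimates pinned Gaussian processes. Its spectral part discards the lower blocks of $T^\varepsilon$ and treats the stable and unstable blocks in different spaces, importing kernel estimates from Mayberry [2]. Discontinuities require a further argument. Both [1] and [2] obtain pseudo-eigenvalues, and [2, Section 2] explicitly leaves aside the passage to the true spectrum.

There are three simplifications here.

- One elementary inequality (Lemma 1) replaces Durbin's theorem and all conditioned processes.
- One compactness argument (Lemma 2) handles continuous and discontinuous maps together.
- One kernel estimate (Lemma 3) handles stable and unstable orbits of every period, with no block discarded.

The conclusion is also stronger. It concerns $T^\varepsilon$ itself, counts multiplicities, and includes the extension to several periodic orbits left to the reader in [1, Remark 3].

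Several ingredients are classical, and we prove them in the form needed. Identities (2) and (3) go back to Fortet and to work on the tangent approximation; see [3, 4, 5]. The three regions in Lemma 2, the rescaling, and the Hermite spectrum in Lemma 4 appear in [2]. Lyapunov functions built from chains come from Conley theory [6], and conjugation by $e^{V/\varepsilon}$ is familiar from Witten [7].

From operator theory we use only these textbook facts [8]:

- The nonzero spectrum of a compact operator consists of isolated eigenvalues, and the resolvent has a simple pole at each semisimple one.
- The rank of a finite-rank Riesz projection is the total algebraic multiplicity of the enclosed spectrum.
- Projections at distance less than 1 have equal rank.

## 2. Proof of Theorem A

Let $B$ be a standard Brownian motion, and let $b\in C^2[0,\infty)$ with $b(0)>0$. Put
$$z_t=\frac{b(t)}{\sqrt t},\qquad d_{st}=\frac{b(t)-b(s)}{t-s}.$$
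The following lemma compares the first-passage density with the time derivative of $\mathbb P(B_t>b(t))=\Psi(z_t)$.

**Lemma 1.** *The first time $B$ hits $b$ has a continuous density $p$ on $(0,\infty)$. If $|b''|\le H$ on $[0,t]$ and $|d_{st}|\ge k>0$ for $0\le s<t$, then*
$$\Big|p(t)-\frac{d}{dt}\Psi(z_t)\Big|\le\frac12\Big(\frac1t+\frac Hk\Big)\varphi(z_t)^{1/2}.$$

The ratio $H/k$ is unchanged when $b$ is replaced by $b/\varepsilon$. This is what will make the estimate uniform in $\varepsilon$.

*Proof.* Let $\mu$ be the law of the hitting time. It has no atom at any finite $t$, since $\mathbb P(B_t=b(t))=0$. Put
$$z_{st}=d_{st}\sqrt{t-s},\qquad q_t=\frac{\varphi(z_t)}{\sqrt t},\qquad q_{st}=\frac{\varphi(z_{st})}{\sqrt{t-s}}.$$
For $y\ge b(t)$, the strong Markov property gives
$$\Psi\Big(\frac y{\sqrt t}\Big)=\int_0^t\Psi\Big(\frac{y-b(s)}{\sqrt{t-s}}\Big)\mu(ds).\tag{1}$$
Taking the right derivative at $y=b(t)$ gives
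$$q_t=\int_0^tq_{st}\,\mu(ds).\tag{2}$$
To justify this, note that Fatou's lemma makes $q_{st}$ integrable against $\mu$. Since $z_{st}$ is bounded, $(t-s)^{-1/2}$ is then integrable too, and it dominates the difference quotients.

Direct differentiation gives
$$\frac d{dt}\Psi(z_t)=\Big(\frac{b(t)}{2t}-b'(t)\Big)q_t,\qquad \Psi(z_{st})=\frac12+\int_s^t\Big(\frac{d_{sr}}2-b'(r)\Big)q_{sr}\,dr.$$
Insert the second formula in (1), with $y=b(t)$, and use Fubini:
$$\Psi(z_t)=\frac12\mu(0,t)+\int_0^t\!\int_0^r\Big(\frac{d_{sr}}2-b'(r)\Big)q_{sr}\,\mu(ds)\,dr.$$
So $\mu$ has a density. On differentiating, the terms in $b'$ cancel by (2), leaving
$$p(t)=\frac{b(t)}t\,q_t-\int_0^td_{st}\,q_{st}\,\mu(ds).\tag{3}$$
By (2), this function is bounded on bounded intervals. It is therefore continuous, because $\mu(ds)=p(s)\,ds$ and the kernel $d_{st}q_{st}$ is continuous for $s<t$ and is $O((t-s)^{-1/2})$.

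From (2) and (3),
$$p(t)-\frac d{dt}\Psi(z_t)=\frac{z_t\varphi(z_t)}{2t}+\int_0^t\big(b'(t)-d_{st}\big)q_{st}\,\mu(ds).$$
The inequality $|z|\varphi(z)\le\varphi(z)^{1/2}$ bounds the first term. Since $|b'(t)-d_{st}|\le H(t-s)/2$ and $\sqrt{t-s}\le|z_{st}|/k$, the same inequality bounds the integrand by $\frac H{2k}\varphi(z_{st})^{1/2}$. Finally, Cauchy–Schwarz and (2) give
$$\Big(\int_0^t\varphi(z_{st})^{1/2}\mu(ds)\Big)^2\le\int_0^t\varphi(z_{st})\,\mu(ds)\le\sqrt t\int_0^tq_{st}\,\mu(ds)=\varphi(z_t).\qquad\blacksquare$$

*Proof of Theorem A.* Solving the linear equation gives, for a Brownian motion $B$,
$$X_t=\xi(t)+\varepsilon e^{-\gamma(t-t_0)}B_{\alpha(t)},\qquad\alpha(t)=\int_{t_0}^te^{2\gamma(s-t_0)}ds.\tag{4}$$
Thus $\alpha(\tau)$ is the first time $B$ hits $b/\varepsilon$, where
$$b(\alpha(t))=e^{\gamma(t-t_0)}(g(t)-\xi(t)).$$

The function $b$ is positive before $\alpha(f)$, and vanishes there with negative derivative. So its chord slopes $d_{st}$, with $d_{tt}=b'(t)$, are negative for $0\le s\le t=\alpha(f)$. They are jointly continuous in $(s,t,t_0,x_0)$. By compactness there are $k>0$ and $0<\delta<\min_G(f-t_0)$ such that $d_{st}\le-k$ whenever $(t_0,x_0)\in G$, $|u|\le\delta$ and $0\le s\le t=\alpha(f+u)$.

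Put $\zeta=(\xi-g)/\nu$, so that $b(\alpha)/\sqrt\alpha=-\zeta$. Lemma 1 for $b/\varepsilon$ and the chain rule give, uniformly on $G$,
$$\big|\varepsilon p^\varepsilon(t)-\zeta'(t)\varphi(\zeta(t)/\varepsilon)\big|\le C\varepsilon\,\varphi(\zeta(t)/\varepsilon)^{1/2},\qquad|t-f|\le\delta.\tag{5}$$
Also uniformly on $G$,
$$\zeta(f+u)=u/\sigma+O(u^2),\qquad\zeta'(f+u)=1/\sigma+O(|u|).$$
Shrink $\delta$ so that every number between $\zeta(f+u)$ and $u/\sigma$ has modulus at least $|u|/(2\sigma)$. Both $\varphi$ and $|\varphi'|$ are at most $\varphi^{1/2}$, so (5) and the mean value theorem yield
$$|\varepsilon p^\varepsilon(f+u)-\varphi_\sigma(u/\varepsilon)|\le C\varepsilon\Big(1+\frac{|u|}\varepsilon+\frac{u^2}{\varepsilon^2}\Big)e^{-u^2/(16\varepsilon^2\sigma^2)}.$$
Half of the exponent absorbs the polynomial factor. This proves the theorem with $\sigma_1=4\max_G\sigma$. $\blacksquare$

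## 3. Proof of Theorem B

We construct a function $V$ that decreases along the dynamics. We then show that $e^{-V/\varepsilon}T^\varepsilon e^{V/\varepsilon}$, rescaled around $P$, is within $O(\varepsilon)$ of a fixed compact operator, and we compute the spectrum of that operator.

### 3.1 The weight

By (H1), continuity and periodicity, there are $L,\eta_0>0$ such that every $\xi_x$ exceeds $g+\eta_0$ somewhere in $[x,x+L]$. Call $(x,t)$ an *$\eta$-step* if
$$x\le t\le x+L,\qquad\xi_x\le g+\eta\ \text{ on }[x,t],\qquad\xi_x(t)\ge g(t)-\eta.$$
Modulo simultaneous integer shifts, the $\eta$-steps form a compact set. As $\eta\downarrow0$, these sets decrease to the set of $0$-steps, which is the graph of $F$.

If $|X-\xi_x|\le\eta\le\eta_0$ on $[x,x+L]$, then $(x,\tau)$ is an $\eta$-step. So by (4) and the reflection principle, for each $\eta\in(0,\eta_0]$ there is $a>0$ with
$$\sup_x\mathbb P_x\big((x,\tau)\text{ is not an $\eta$-step}\big)\le2e^{-a/\varepsilon^2}.\tag{6}$$

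For $\theta\in P$, with period $\kappa$ and multiplier $c$, put
$$\theta'=f(\theta),\qquad c_\theta=f'(\theta),\qquad\beta_\theta=\frac1{1-|c|}\sum_{j=0}^{\kappa-1}|(f^j)'(\theta)|.$$
Then $\beta$ is positive on $P_s$, negative on $P_u$, and in both cases
$$\beta_\theta=1+|c_\theta|\,\beta_{\theta'}.\tag{7}$$
Let $J_\theta=\{x:|\beta_\theta(x-\theta)|<\rho\}$, where $0<\rho<1/2$ is small enough that these intervals have disjoint closures. Call a pair $(x,t)$ *local* if it lies in some $J_\theta\times J_{\theta'}$.

**Lemma 2.** *For every small $\rho$ there are $\eta\in(0,\eta_0]$ and a bounded real Borel function $V$ of period 1 such that:*

- *$V(x)=V(\theta)+\beta_\theta|x-\theta|$ on $J_\theta$, and $V(\theta')=V(\theta)$;*
- *$V(t)\le V(x)-\frac12$ for every nonlocal $\eta$-step $(x,t)$.*

*Proof.* Let $M=\mathbb R\setminus\bigcup J_\theta$. We claim that for small $\rho$, some $N$, and then small $\eta$:

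(a) For $\theta\in P_s$, every $\eta$-step starting in $\overline{J_\theta}$ ends in $J_{\theta'}$.

(b) For $\theta\in P_u$, every $\eta$-step ending in $\overline{J_{\theta'}}$ starts in $J_\theta$.

(c) No chain $x_0,\dots,x_N$ of consecutive $\eta$-steps lies in $M$.

The pairs or chains violating these statements form compact sets, modulo integer shifts, which decrease as $\eta\downarrow0$. So it suffices to prove the claim for $\eta=0$.

By (7), $f$ strictly contracts the distances $|\beta_\theta(x-\theta)|$ near $P_s$ and strictly expands them near $P_u$. This gives (a). For $\theta\in P_u$, the only $0$-step ending at $\theta'$ starts at $\theta$, by (H3) and the injectivity of $f$ on $P_u$. By compactness, for small $\rho$ every $0$-step ending in $\overline{J_{\theta'}}$ starts in the neighbourhood of $\theta$ where $f$ expands. This gives (b). If (c) failed for every $N$, a diagonal subsequence would give an infinite chain of $0$-steps in the closed set $M$, contrary to (H3).

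Now define
$$V(x)=\begin{cases}\beta_\theta|x-\theta|,&x\in J_\theta,\ \theta\in P_s,\\ \text{the largest number of points in an $\eta$-chain in $M$ starting at }x,&x\in M,\\ N+1+\beta_\theta|x-\theta|,&x\in J_\theta,\ \theta\in P_u.\end{cases}$$
This function is Borel, since the sets $\{x\in M:V(x)\ge n\}$ are closed. Its values in the three cases lie in $[0,\frac12)$, $[1,N]$ and $(N+\frac12,N+1]$.

By (a) and (b), a nonlocal step cannot start in a stable interval or end in an unstable one. It therefore either passes to a lower range of values, or stays in $M$, where $V$ drops by at least 1. $\blacksquare$

### 3.2 Convergence in norm

Let $\Omega=(P/\mathbb Z)\times\mathbb R$, a finite union of lines. Cut $\mathbb S$ into arcs, one containing each $J_\theta$, and send the point $\theta+\varepsilon u$ of that arc to $(\theta,u)$. This identifies $\mathbb S$ with a subset of $\Omega$.

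Let $K_\varepsilon$ be the operator $e^{-V/\varepsilon}T^\varepsilon e^{V/\varepsilon}$ in these coordinates, extended by zero to $B(\Omega)$. It has the same nonzero spectrum as $T^\varepsilon$, with the same multiplicities. Define
$$K_0\psi(\theta,u)=\int k_\theta(u,v)\,\psi(\theta',v)\,dv,\qquad k_\theta(u,v)=e^{\beta_{\theta'}|v|-\beta_\theta|u|}\,\varphi_{\sigma(\theta)}(v-c_\theta u).$$

**Lemma 3.** *The operator $K_0$ is compact on $B(\Omega)$. For fixed small $\rho$, we have $\|K_\varepsilon-K_0\|=O(\varepsilon)$.*

*Proof.* By (7), whatever the sign of $\beta$,
$$\beta_{\theta'}|v|-\beta_\theta|u|\le|\beta_{\theta'}|\,|v-c_\theta u|-|u|.\tag{8}$$
Hence
$$k_\theta(u,v)\le Ce^{-|v-c_\theta u|-|u|}.\tag{9}$$
So $u\mapsto k_\theta(u,\cdot)\in L^1$ is continuous and vanishes at infinity. Compactness follows from Arzelà–Ascoli.

To bound the norm, we bound the total variation of the kernel of $K_\varepsilon-K_0$, uniformly in the starting point. There are three contributions.

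*The kernel of $K_\varepsilon$ on nonlocal pairs.* By Lemma 2 and (6), its mass is at most
$$e^{-1/(2\varepsilon)}+2e^{2\|V\|_\infty/\varepsilon-a/\varepsilon^2}=O(\varepsilon).$$

*The kernel $k_\theta$ where $(\theta+\varepsilon u,\theta'+\varepsilon v)\notin J_\theta\times J_{\theta'}$.* There $1\le C\varepsilon(|u|+|v|)$, so (9) bounds its mass by
$$C\varepsilon\int(|u|+|v|)\,e^{-|v-c_\theta u|-|u|}\,dv=O(\varepsilon).$$

*The difference on local pairs.* Let $x=\theta+\varepsilon u\in J_\theta$ and $t=\theta'+\varepsilon v\in J_{\theta'}$. Put $w=(f(x)-\theta')/\varepsilon$ and $A=|\beta_{\theta'}|+1$. Then
$$t-f(x)=\varepsilon(v-w),\qquad w-c_\theta u=O(\varepsilon u^2),\qquad\sigma(x)-\sigma(\theta)=O(\varepsilon|u|).$$
Take $\delta$ from Theorem A for starting times in a fixed compact neighbourhood of $\theta$. Choose $\rho$ so small that $|t-f(x)|\le\delta$ and $A|w-c_\theta u|\le|u|/2$.

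The function $e^{-y^2/(2\sigma_1^2)}$ and both partial derivatives of $(s,y)\mapsto\varphi_s(y)$ are $O(e^{-A|y|})$, uniformly for $s$ near $\sigma(\theta)$. For $y$ between $v-w$ and $v-c_\theta u$, we have $A|y|\ge A|v-c_\theta u|-|u|/2$. So Theorem A and the mean value theorem give, for the density $p^\varepsilon_x$ of $\tau$ started at $x$,
$$\big|\varepsilon p_x^\varepsilon(t)-\varphi_{\sigma(\theta)}(v-c_\theta u)\big|\le C\varepsilon(1+u^2)\,e^{-A|v-c_\theta u|+|u|/2}.$$
Multiply by the weight $e^{(V(t)-V(x))/\varepsilon}=e^{\beta_{\theta'}|v|-\beta_\theta|u|}$ and use (8). The two kernels differ by at most
$$C\varepsilon(1+u^2)\,e^{-|v-c_\theta u|-|u|/2}.$$
The integral of this in $v$ is $O(\varepsilon)$, uniformly in $u$. $\blacksquare$

### 3.3 The spectrum of the limit

**Lemma 4.** *Let $s>0$ and $\beta(1-|c|)>0$. On the Borel functions with finite norm $\sup_u e^{-\beta|u|}|\psi(u)|$, the operator $Q\psi(u)=\mathbb E\,\psi(cu+sZ)$ has $\Lambda(c)$ as its set of nonzero eigenvalues. Each is algebraically simple.*

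*Proof.* We have $Q\psi(u)=(\varphi_s*\psi)(cu)$ and $\beta|c|<\beta$. So $Q$ is bounded, and every function in its range is smooth, with all derivatives in the space. For such functions,
$$(Q\psi)'=c\,Q\psi'.\tag{10}$$
Suppose $(Q-\lambda)^j\psi=0$, with $\lambda\ne0$ and $\psi\ne0$. Expanding the power shows that $\psi$ is in the range of $Q$.

*Case $|c|<1$.* By (10), $(c^nQ-\lambda)^j\psi^{(n)}=0$. For large $n$ the operator $c^nQ-\lambda$ is invertible, so $\psi$ is a polynomial. The polynomials belong to the space, and on them $Q$ is triangular with diagonal $1,c,c^2,\dots$. This proves the claim.

*Case $|c|>1$.* Now $\psi$ decays exponentially, so its Fourier transform is analytic and some moment is nonzero. Let $n$ be the order of the first nonzero moment. By Fubini,
$$\int u^i\,Q\psi(u)\,du=|c|^{-1}c^{-i}\int\mathbb E(v+sZ)^i\,\psi(v)\,dv.$$
Thus $Q$ keeps the moments of order below $n$ equal to zero, and multiplies the $n$-th by $|c|^{-1}c^{-n}$. Hence $\lambda=|c|^{-1}c^{-n}$. Since $\lambda$ determines $n$, the $n$-th moment is injective on the generalized eigenspace, which therefore has dimension one.

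Conversely, the centred Gaussian density of variance $s^2/(c^2-1)$ is an eigenfunction with eigenvalue $|c|^{-1}$. By (10), its $n$-th derivative has eigenvalue $|c|^{-1}c^{-n}$. $\blacksquare$

### 3.4 Conclusion

The operator $K_0$ is a direct sum over the periodic orbits. Consider one orbit, with period $\kappa$ and multiplier $c$. Composing the independent random maps $u\mapsto c_\theta u+\sigma(\theta)Z$ around the orbit gives $u\mapsto cu+sZ$ with $s>0$. So on each of the $\kappa$ lines, $K_0^\kappa$ equals $e^{-\beta_\theta|u|}Qe^{\beta_\theta|u|}$, with $Q$ as in Lemma 4.

Hence the nonzero eigenvalues of $K_0^\kappa$ on this orbit are the elements $\lambda\in\Lambda(c)$, each with a generalized eigenspace of dimension $\kappa$. If $\psi$ is a $\lambda$-eigenfunction supported on one line, then $\psi,K_0\psi,\dots,K_0^{\kappa-1}\psi$ are supported on different lines and form a basis of that space. In this basis $K_0$ has characteristic polynomial $z^\kappa-\lambda$, whose roots are distinct. Summing over orbits, the nonzero eigenvalues of $K_0$ are semisimple and form exactly the multiset $\Lambda$.

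Since $K_0$ is compact, its resolvent has finitely many poles in $|z|\ge r$. They are all simple, and the resolvent is $O(1/|z|)$ at infinity. Therefore
$$\|(z-K_0)^{-1}\|\le\frac{C_r}{\operatorname{dist}(z,\Lambda)},\qquad|z|\ge r.$$
By Lemma 3 and the Neumann series, $z-K_\varepsilon$ is invertible whenever $|z|\ge r$ and $\operatorname{dist}(z,\Lambda)>C\varepsilon$. This proves part 1.

For part 2, fix a closed disc in $\{|z|>r\}$, centred at $\lambda$ and containing no other point of $\Lambda$. On its boundary, the resolvents of $K_\varepsilon$ and $K_0$ differ by $O(\varepsilon)$. So do their Riesz projections, which thus have equal rank for small $\varepsilon$. By part 1, the eigenvalues of $K_\varepsilon$ in the disc lie within $C\varepsilon$ of $\lambda$. $\blacksquare$

**Remark.** The conjugation increases operator norms by a factor of at most $e^{C/\varepsilon}$. So Theorem B also holds for any operator within $O(e^{-a/\varepsilon^2})$ of $T^\varepsilon$, for fixed $a>0$. This includes the particular $T^\varepsilon_{up}$ constructed in [1].
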